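\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newcommand{\opt}{{\sf OPT}}
\newcommand{\spm}{{\sf SPM}}
\newcommand{\opm}{{\sf OPM}}
\newcommand{\esp}{{\sf ESP}}
\newcommand{\ar}{{\sf AR}}
\newcommand{\ap}{{\sf AP}}
\newcommand{\tri}{\textsc{Tri}}
\newcommand{\CT}{\mathcal{C}_{\triangle}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Tight Revenue Gaps for Personalized Reserves\\ and Order-Oblivious Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A seller offers one item to buyers with independent, regular, possibly different value distributions. We ask how much she gains by treating the buyers differently. We compare {\sf Anonymous Pricing} ($\ap$) and {\sf Anonymous Reserve} ($\ar$) with three discriminating mechanisms: the second-price auction with {\sf Personalized Reserves} ($\esp$), {\sf Order-Oblivious Posted-Pricing} ($\opm$), and {\sf Myerson Auction} ($\opt$).
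\begin{enumerate}
\item $\esp$ vs.\ $\ar$: triangular distributions are the worst case. The tight ratio is the limit $\CT$ of a sequence of explicit finite programs, and we bound the rate of convergence.
\item $\opm$ vs.\ $\ap$: the tight ratio is $\frac{e}{e-1}\approx1.58$. This closes the interval $[\frac{e}{e-1},2.62]$ left open by Jin, Lu, Tang and Xiao.
\item $\opt$ vs.\ $\ar$: the worst-case ratio strictly increases with the number of buyers. Hence no finite instance is a worst case, as the same authors conjectured. The ratio is at least $\CT>2.1625$. We do not determine its exact value.
\end{enumerate}

\section{Introduction}

The revenue-optimal auction of \citet{M81} treats buyers differently according to their value distributions. Sellers often cannot do this, or prefer not to. \citet{HR09} therefore asked how much is lost by a second-price auction with one reserve for everybody, and conjectured that the worst ratio for regular buyers is $2$.

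\citet{JLTX20} refuted the conjecture with a four-buyer instance of ratio $2.1596$. They also showed that {\sf Sequential Posted-Pricing} ($\spm$), with an order chosen by the seller, beats $\ap$ by a worst-case factor of exactly $\mathcal C^*\approx2.62$. \citet{JLQTX19} extended this bound to $\opt$.

Two comparisons with anonymous mechanisms remained open in \citet{JLTX20}. The first is $\opt$ vs.\ $\ar$, for which they made two conjectures: the worst case consists of triangular distributions, and it has infinitely many buyers. The second is $\opm$ vs.\ $\ap$, which measures the value of personalized prices when the seller does not control the arrival order.

\subsection{Our Results}

\noindent{\bf ESP vs.\ AR.}
This ratio measures what a second-price auction gains from buyer-specific reserves. We prove the triangular conjecture for this benchmark and obtain an exact formula for the ratio (Theorem~\ref{thm:esp}). The ratio equals that of $\spm$ to $\ar$. So in the worst case, the entire advantage of $\esp$ comes from its prices and none from competition.

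The usual reduction to triangular distributions lowers each buyer's values. That destroys the revenue $\esp$ earns from competition. Our reduction returns this revenue by shifting a group of buyers upward, and a rearrangement inequality shows that $\ar$ does not profit.

\medskip\noindent{\bf OPM vs.\ AP.}
We prove that the tight ratio is $\frac{e}{e-1}$ (Theorem~\ref{thm:opm}), the value already known for i.i.d.\ regular buyers. Thus asymmetry raises the worst-case gap from $1.58$ to $2.62$ only when the seller may choose the order. Our proof exhibits one order on which no prices earn more than $\frac{e}{e-1}\cdot\ap$.

\medskip\noindent{\bf OPT vs.\ AR.}
We prove the second conjecture in full: each additional buyer strictly increases the worst-case ratio (Theorem~\ref{thm:opt}). We also raise the lower bound to $2.1625$.

The first conjecture is equivalent to the statement that the $\opt$ vs.\ $\ar$ ratio equals $\CT$. We do not prove it. Nor have we run the computation that would certify further digits of $\CT$.

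\subsection{Further Related Work}

Triangular distributions, and the method of writing a revenue gap as a program over them, are due to \citet{AHNPY19}. \citet{FJ24} study the wider class of quasi-regular distributions and extend the $\spm$ vs.\ $\ap$ bound to it. Theorem~\ref{thm:esp} also holds for that class.

\medskip\noindent{\bf Personalized Reserves.}
\citet{CHMS10} observed that $\esp$ earns at least as much as $\spm$. Its guarantee against $\opt$ is studied by \citet{BGPPS21} and \citet{MS20}. Through the link between pricing and prophet inequalities, the recent work of \citet{PT26} gives $\spm\ge0.745\cdot\opt$. We know of no earlier characterization of the gap between personalized and anonymous reserves.

\medskip\noindent{\bf Order-Oblivious Pricing.}
The model was introduced by \citet{CHMS10}. The i.i.d.\ ratio $\frac{e}{e-1}$ appears in \citet{CHMS10} and \citet{DFK16}, and it supplies the lower bound in Theorem~\ref{thm:opm}. The matching upper bound for asymmetric buyers is our contribution.

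\section{Notation and Preliminaries}

Buyer $i$ has an independent value $b_i\ge0$, and $S_i(x)=\Pr[b_i\ge x]$. We write $b_{(1)}\ge b_{(2)}$ for the two highest values, with missing values read as $0$. We write $N(x)$ for the number of values that are at least $x$. An index $U$ or $L$ restricts these quantities to a set of buyers.

\subsection{Distribution Families}

\noindent{\bf Regular Distributions.}
The revenue curve of buyer $i$ is $R_i(q)=q\cdot\sup\{x:S_i(x)\ge q\}$, extended continuously to $q=0$. The buyer is \emph{regular} if $R_i$ is concave. His virtual value is $\varphi_i=R_i'(q)$ at a uniformly random quantile $q$, and it never exceeds his value $R_i(q)/q$. The map $q\mapsto R_i(q)/q$ is continuous and non-increasing, so
\begin{equation}\label{eq:RS}
R_i(S_i(x))=x\,S_i(x)\qquad\text{whenever }0<S_i(x)<1 .
\end{equation}

\noindent{\bf Triangular Distributions.}
The distribution $\tri(v,q)$ has largest value $v$ and
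\[
S(x)=\frac{vq}{vq+(1-q)x}=\frac{a}{x+a}\quad\text{for }0<x\le v,\qquad\text{where } a=\frac{vq}{1-q}.
\]
Thus $\tri(v,1)$ is the deterministic value $v$. The regular distribution $\tri(\infty)$ has $S(x)=\frac1{x+1}$ and revenue curve $1-q$. By concavity, every regular buyer has the following property:
\begin{equation}\label{eq:Q}
b_i\text{ stochastically dominates }\tri(\rho,S_i(\rho))\qquad\text{for every }\rho\ge0 .
\end{equation}
Distributions that satisfy \eqref{eq:Q} are called \emph{quasi-regular} \citep{FJ24}.

\subsection{Mechanisms}

The name of a mechanism without arguments denotes the supremum of its revenue over its parameters.

\medskip\noindent{\bf Anonymous Pricing and Anonymous Reserve.}
We have $\ap(p)=p\cdot\Pr[N(p)\ge1]$ and, as in \citet{CGM15},
\begin{equation}\label{eq:AR}
\ar(p)=\E\big[\max(p,b_{(2)})\cdot\one\{b_{(1)}\ge p\}\big]=\ap(p)+\int_p^\infty\Pr[N(x)\ge2]\dd x .
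\end{equation}
Lowering values or removing buyers never increases $\ar(p)$. Also $\ar\ge\ap\ge\max_qR_i(q)$ for every $i$.

\medskip\noindent{\bf Personalized Reserves.}
Buyer $i$ \emph{clears} if $b_i\ge\rho_i$. The highest clearing buyer wins and pays the larger of his own reserve and the second-highest clearing value. This is the eager second-price auction. A clearing value is at least its reserve, so when somebody clears, the payment equals
\begin{equation}\label{eq:ESP}
\max\{\text{largest reserve of a clearing buyer},\ \text{second-highest clearing value}\}.
\end{equation}

\noindent{\bf Posted-Pricing.}
Let $\spm(\sigma)$ be the best revenue from take-it-or-leave-it prices offered in the order $\sigma$. Following \citet{JLTX20}, set $\spm=\max_\sigma\spm(\sigma)$ and $\opm=\min_\sigma\spm(\sigma)$. By \eqref{eq:ESP}, $\spm\le\esp$.

\medskip\noindent{\bf Myerson Auction.}
For regular buyers, \citet{M81} gives
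\begin{equation}\label{eq:OPT}
\opt=\textstyle\sum_iR_i(0)+\E\big[\max_i(\varphi_i)_+\big].
\end{equation}
The first term is the revenue from prices that tend to infinity.

\section{Personalized Reserves vs.\ Anonymous Reserve}

Consider the instance formed by $\tri(\infty)$ and $\tri(v_1,q_1),\dots,\tri(v_n,q_n)$, where $v_1\ge\dots\ge v_n$. Put $a_0=1$, $a_i=\frac{v_iq_i}{1-q_i}$ and $v_{n+1}=0$. For $x\in(v_{k+1},v_k]$,
\[
\Pr[N(x)=0]=\prod_{i=0}^k\frac{x}{x+a_i},\qquad \Pr[N(x)=1]=\Pr[N(x)=0]\cdot\sum_{i=0}^k\frac{a_i}{x},
\]
with the evident limits when some $q_i=1$. Substituting into \eqref{eq:AR} gives, on this interval,
\[
\ar'(p)=\Pr[N(p)=0]\cdot\sum_{i=0}^k\frac{a_i^2}{p(p+a_i)}\ge0 .
\]
For $p>v_1$ we have $\ar(p)=\frac p{p+1}<1$. Hence $\ar\le1$ if and only if $\ar(v_k)\le1$ for all $k$, as observed by \citet{JLTX20}. This leads to the following explicit program in $2n$ variables.

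\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{equation}\label{P}\tag{P$_n$}
c_n=\sup\Big\{\,1+\sum_{i=1}^nv_iq_i\prod_{j<i}(1-q_j)\ :\ \ar(v_k)\le1\text{ for }k=1,\dots,n\Big\}
\end{equation}
\end{minipage}}

\medskip
Taking $q_n=0$ shows that $c_n$ is non-decreasing. Let $\CT=\lim_{n\to\infty}c_n$.

\begin{theorem}\label{thm:esp}
For asymmetric regular buyers, and also for quasi-regular buyers,
\[
\sup\frac{\esp}{\ar}=\sup\frac{\spm}{\ar}=\CT .
\]
Moreover, $c_n\le\CT\le c_n+O(\frac{\log n}n)$ and $\CT>2.1625$.
\end{theorem}

\noindent{\bf Proof Overview.}
Section~\ref{sec:red} makes the buyers triangular one at a time, starting from the highest reserve. Section~\ref{sec:prog} introduces $\tri(\infty)$ and bounds the number of buyers needed. Section~\ref{sec:low} gives the lower bounds.

\subsection{Upper-Bound Analysis I: Reduction}\label{sec:red}

\begin{lemma}\label{lem:sweep}
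Take $n$ buyers that satisfy \eqref{eq:Q} and have $\ar\le1$, and any reserves $\rho_1,\dots,\rho_n$. There is a triangular instance $\{\tri(v_i,q_i)\}_{i=1}^{n+1}$ with $v_1\ge\dots\ge v_{n+1}$ and $\ar\le1$ such that
\[
\textstyle\sum_iv_iq_i\prod_{j<i}(1-q_j)\ \ge\ \esp(\rho_1,\dots,\rho_n).
\]
\end{lemma}

\begin{proof}
Sort the reserves in decreasing order. Add a last buyer with value $0$ and reserve $0$, which changes no revenue. We run steps $k=1,\dots,n+1$. Before step $k$, let $U=\{1,\dots,k-1\}$ and $L=\{k,\dots,n+1\}$. We maintain these invariants:
\begin{enumerate}
\item[(a)] Each buyer in $U$ is triangular, and his reserve is his largest value.
\item[(b)] The reserves are sorted, and no value in $L$ exceeds a reserve in $U$.
\item[(c)] Each $i\in L$ dominates $\tri(\rho_i,S_i(\rho_i))$, and buyer $n+1$ always clears.
\end{enumerate}

\noindent{\bf The step.} Put $\rho=\rho_k$ and
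\[
m(x)=\Pr[N_L(x)\ge2],\qquad \delta=\int_\rho^\infty m(x)\dd x=\E\big[(b^L_{(2)}-\rho)_+\big].
\]
By \eqref{eq:AR}, $\delta\le1$. For every $i\in L$, replace $b_i$ by $\min(b_i,\rho)+\delta$ and $\rho_i$ by $\rho_i+\delta$. Since $\rho_i\le\rho$, the set of clearing buyers does not change.

Invariant (b) persists, because $\rho+\delta=\E[\max(\rho,b^L_{(2)})]$ is at most every reserve in $U$. Invariant (c) persists, because $\tri(\rho_i,q)$ shifted up by $\delta$ dominates $\tri(\rho_i+\delta,q)$. Indeed, for $\delta<x\le\rho_i+\delta$ the odds $\frac{S}{1-S}$ of these two distributions at $x$ are
\[
\frac q{1-q}\cdot\frac{\rho_i}{x-\delta}\ \ge\ \frac q{1-q}\cdot\frac{\rho_i+\delta}{x}.
\]

\noindent{\bf $\esp$ does not decrease.}
Suppose some buyer in $U$ clears. By (a) and (b), the payment is the largest cleared reserve in $U$, both before and after the step. Suppose instead that nobody in $U$ clears. Some buyer in $L$ does, by (c). In \eqref{eq:ESP}, the truncation at $\rho$ lowers the payment by at most $(b^L_{(2)}-\rho)_+$, and the shift raises it by $\delta$. The sets $U$ and $L$ are independent, so the expected change is non-negative.

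\medskip\noindent{\bf $\ar$ stays at most $1$.}
A reserve $p>\rho+\delta$ involves only $U$, so it earns no more than before. A reserve $p<\delta$ always sells, so it earns no more than the reserve $\delta$. It remains to treat $p=p'+\delta$ with $p'\in[0,\rho]$.

Let $T$ be the instance after the truncation and before the shift. Let $D(x)=\Pr[N_U(x)\le1]$, a non-decreasing function. By \eqref{eq:AR} and independence,
\begin{equation}\label{eq:save}
\ar_{\rm old}(p')-\ar_T(p')=\int_\rho^\infty\Pr\big[N_U(x)\le1,\ N_U(x)+N_L(x)\ge2\big]\dd x\ \ge\int_\rho^\infty D(x)\,m(x)\dd x .
\end{equation}

Now compare the new instance at reserve $p$ with $T$ at reserve $p'$, on the same draw of values. If the former sells, so does the latter. In that case the new payment exceeds the payment in $T$ by at most $\delta$. Also, the new payment is at most $\max(\rho+\delta,b^U_{(2)})$, while the payment in $T$ is at least $b^U_{(2)}$. The increase is therefore at most
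\[
\min\big\{\delta,\ (\rho+\delta-b^U_{(2)})_+\big\}=\int_\rho^{\rho+\delta}\one\{N_U(x)\le1\}\dd x .
\]
Taking expectations,
\begin{equation}\label{eq:cost}
\ar_{\rm new}(p)-\ar_T(p')\le\int_\rho^{\rho+\delta}D(x)\dd x .
\end{equation}
We have $0\le m\le1$ and $\int_\rho^\infty m=\delta$, and $D$ is non-decreasing. So the right side of \eqref{eq:save} is at least the right side of \eqref{eq:cost}. Hence $\ar_{\rm new}(p)\le\ar_{\rm old}(p')\le1$.

\medskip\noindent{\bf Finishing the step.}
Buyer $k$ now clears exactly when his value equals its maximum $\rho+\delta$. Replace him by the triangular distribution that he dominates by (c). This leaves $\esp$ unchanged and does not raise $\ar$. Then move him to $U$.

After the last step, the payment is the largest cleared reserve. Its expectation is the sum in the statement.
\end{proof}

\subsection{Upper-Bound Analysis II: The Finite Programs}\label{sec:prog}

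The next lemma adapts a reduction that \citet{AHNPY19} and \citet{JLTX20} used for $\ap$. For $\ar$ we must also control the second-highest value.

\begin{lemma}\label{lem:inf}
Every instance $\{\tri(v_i,q_i)\}_{i=1}^n$ with $v_1\ge\dots\ge v_n$ and $\ar\le1$ satisfies $\sum_iv_iq_i\prod_{j<i}(1-q_j)\le c_n$.
\end{lemma}

\begin{proof}
Each $v_iq_i$ is at most $1$, and we may assume $\sum_iv_iq_i>1$. Let $k$ be the first index with $\sum_{i\le k}v_iq_i>1$. Put
\[
v=v_k,\qquad w=v_kq_k,\qquad \alpha=\textstyle\sum_{i<k}v_iq_i\in(0,1],\qquad \bar w=\alpha+w-1 .
\]
Since $(1-\alpha)(1-w)\ge0$, we have $0<\bar w\le\alpha w$. Replace the first $k$ buyers by $\tri(\infty)$ and $\tri(v,\bar w/v)$. The objective of \eqref{P} for the new instance is at least the original sum, because $1+\bar w=\sum_{i\le k}v_iq_i$ and $\bar w/v\le q_k$.

Above $v$, only $\tri(\infty)$ remains. By \eqref{eq:AR}, it thus suffices to show the following for each $x\le v$: the number of values $\ge x$ among the two new buyers is stochastically at most that among the $k$ old ones.

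The first $k-1$ old buyers all fall below $x$ with probability $\prod_{i<k}(1+a_i/x)^{-1}\le(1+\alpha/x)^{-1}$. So we may treat them as one buyer with $S(x)=\frac{\alpha}{x+\alpha}$, and compare two pairs of buyers.

\emph{Neither buyer reaches $x$.} Let $a=\frac{w}{1-w/v}$ and $\bar a=\frac{\bar w}{1-\bar w/v}$; the case $q_k=1$ is trivial. Then $a-\bar a\ge w-\bar w=1-\alpha$ and $\bar a\le a\bar w/w\le\alpha a$. Hence
\[
(1+1/x)(1+\bar a/x)\le(1+\alpha/x)(1+a/x),
\]
so this event is at least as likely for the new pair.

\emph{Both buyers reach $x$.} Let $\kappa=1-x/v\in[0,1]$. The reciprocal of the probability is $(1+x)(\kappa+x/\bar w)$ for the new pair and $(1+x/\alpha)(\kappa+x/w)$ for the old pair. The difference is
\[
x(1-\alpha)\Big(\frac1{w\bar w}-\frac\kappa\alpha\Big)+x^2\Big(\frac1{\bar w}-\frac1{\alpha w}\Big)\ge0,
\]
so this event is at most as likely for the new pair.
\end{proof}

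Lemmas~\ref{lem:sweep} and~\ref{lem:inf} give $\esp\le c_{n+1}\cdot\ar$ for every instance with $n$ buyers. We next bound the speed at which $c_n$ converges.

\begin{lemma}\label{lem:rate}
For $\varepsilon\in(0,1)$ and $n=1+\big\lceil\frac{2\ln(1/\varepsilon)}{\ln(1+\varepsilon)}\big\rceil$, we have $\CT\le c_n+4\varepsilon$.
\end{lemma}

\begin{proof}
Take a feasible point of any of the programs. Let $M$ be the largest $v_i$ such that $b_i=v_i$, or $0$ if there is none. The objective is $1+\E[M]$. The constraint $\ap(x)\le1$ gives $x\big(1-\frac x{x+1}\Pr[M<x]\big)\le1$, that is, $\Pr[M\ge x]\le x^{-2}$. Hence $\E[M]\le2$ and $\E[(M-1/\varepsilon)_+]\le\varepsilon$.

Drop the buyers with $v_i<\varepsilon$. Round each other $v_i$ down to the grid $\{\varepsilon(1+\varepsilon)^j:0\le j<n\}$, keeping $q_i$. This only lowers values.

Next, repeatedly replace two buyers $\tri(v,q)$ and $\tri(v,q')$ by $\tri(v,q+q'-qq')$. This preserves the objective. Let $a,a',a''$ be the three parameters. Then $1+a''/x\le(1+a/x)(1+a'/x)$ for $x\le v$, since the right side minus the left side equals $\frac{aa'}x(\frac1x-\frac1v)$. So the merged buyer is dominated by the maximum of the two, and $\ar$ does not increase.

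At most $n$ buyers remain besides $\tri(\infty)$. The new variable $M'$ satisfies $M\le(1+\varepsilon)M'+\varepsilon+(M-1/\varepsilon)_+$. Therefore $\E[M]-\E[M']\le4\varepsilon$.
\end{proof}

\subsection{Lower-Bound Analysis}\label{sec:low}

Take a feasible point of \eqref{P}. Offer $\tri(\infty)$ a price that tends to infinity, and then offer $v_1,\dots,v_n$ in this order. The revenue tends to the objective value. Hence $\sup\spm/\ar\ge\CT$. Together with $\spm\le\esp$, this proves the equalities in Theorem~\ref{thm:esp}. The numerical bound comes from the next instance.

\begin{example}\label{ex}
Add the following four triangular buyers to $\tri(\infty)$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$v_k$ & $2$ & $1.048$ & $0.76$ & $0.638$\\\hline
$q_k$ & $1/4$ & $1/2.048$ & $2/2.76$ & $1$\\\hline
$a_k$ & $2/3$ & $1$ & $2$ & $\infty$\\\hline
$\ar(v_k)$ & $1$ & $0.999996$ & $0.99981$ & $0.99959$\\\hline
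\end{tabular}
\end{center}
On the intervals $(v_2,v_1)$, $(v_3,v_2)$ and $(v_4,v_3)$, the probability $\Pr[N(x)\ge2]$ equals, respectively,
\[
\frac{2/3}{(x+1)(x+\frac23)},\qquad\frac{\frac73x+\frac23}{(x+1)^2(x+\frac23)},\qquad1-\frac{x^3(x+\frac{14}3)}{(x+1)^2(x+\frac23)(x+2)} .
\]
The three integrals are approximately $0.119724$, $0.140878$ and $0.10099$, and \eqref{eq:AR} gives the last row of the table. The objective is $2.16257\ldots$
\end{example}

This completes the proof of Theorem~\ref{thm:esp}.

\section{Order-Oblivious Posted-Pricing vs.\ Anonymous Pricing}

\begin{theorem}\label{thm:opm}
For asymmetric regular buyers, the supremum of $\opm/\ap$ equals $\frac e{e-1}$.
\end{theorem}

The upper bound also covers a seller who must fix her prices before she learns the order, since she can only earn less.

Throughout, we normalize $\ap=1$ and write $P=\frac e{e-1}$ and $\lambda_i(u)=-\ln(1-S_i(u))$. The condition $\ap(u)\le1$ reads
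\begin{equation}\label{eq:haz}
\textstyle\sum_i\lambda_i(u)\le-\ln(1-1/u)\qquad\text{for }u>1 .
\end{equation}
At $u=P$ the right side equals $1$.

\medskip\noindent{\bf Proof Overview.}
We order the buyers by their virtual values at the price $P$. Suppose the seller would offer some buyer a price below $P$. Then supporting lines of the revenue curves bound her revenue by $P$ (Section~\ref{sec:order}). Otherwise all of her prices are at least $P$, and we apply \eqref{eq:haz} on $[P,2P]$ (Section~\ref{sec:high}).

\subsection{Upper-Bound Analysis I: The Order}\label{sec:order}

Let $s_i=S_i(P)$, so that $\sum_is_i\le1$ by \eqref{eq:haz}. Let $t_i$ be the right derivative of $R_i$ at $s_i$. We have $R_i(s_i)=Ps_i$, by \eqref{eq:RS} when $s_i>0$ and because the values are bounded when $s_i=0$. Concavity gives $t_i\le P$ and
\begin{equation}\label{eq:tan}
R_i(q)\le s_i(P-t_i)+t_iq\qquad\text{for all }q\in[0,1].
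\end{equation}
Let $m_i=\max_qR_i(q)\le1$. For a buyer with $t_i<0$, let $q_i^*\le s_i$ be the largest maximizer of $R_i$, and let $r_i=m_i/q_i^*\in[P,\infty]$ be the corresponding monopoly price. Call buyer $i$
\begin{itemize}
\item \emph{light} if $t_i\ge0$;
\item \emph{medium} if $t_i<0$ and $r_i\le2P$;
\item \emph{heavy} if $t_i<0$ and $r_i>2P$.
\end{itemize}
In our order, the light buyers arrive first, by decreasing $t_i$. The medium buyers follow, and the heavy buyers come last.

The best revenue for this order is found by backward induction. If the buyers after $i$ are worth $V$, then $i$ together with them is worth
\[
V+H_i(V),\qquad\text{where }H_i(V)=\max_{q\in[0,1]}\{R_i(q)-Vq\}.
\]
This expression is non-decreasing in $V$. The heavy buyers together are worth at most $B=\sum_{\rm heavy}m_i$. We therefore start the recursion at $B$ and run it backward through the medium and light buyers. Let $V_i\ge B$ be its value just before buyer $i$ is processed, and let $V^*$ be its final value. Then $\opm\le V^*$.

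\begin{lemma}\label{lem:case1}
If $V_i<t_i$ for some light buyer $i$, then $V^*\le P$.
\end{lemma}

\begin{proof}
Let $i$ be the last such buyer in the recursion. By \eqref{eq:tan}, $V_i+H_i(V_i)\le t_i+s_i(P-t_i)$. Each buyer $j$ processed later has $V_j\ge t_j\ge t_i$. So \eqref{eq:tan} gives $H_j(V_j)\le s_j(P-t_j)\le s_j(P-t_i)$. Summing, $V^*\le t_i+(P-t_i)\sum_js_j\le P$.
\end{proof}

\subsection{Upper-Bound Analysis II: High Prices}\label{sec:high}

From now on, assume $V_i\ge t_i$ for all light buyers. The same inequality holds for medium buyers, since their $t_i$ is negative. For each light or medium buyer, the maximum defining $H_i(V_i)$ is then attained at some $q_i\le s_i$. Put $y_i=R_i(q_i)$. Buyers with $y_i=0$ contribute nothing, and we ignore them. For the others, put $x_i=y_i/q_i\in[P,\infty]$. Since $V_i\ge B$,
\begin{equation}\label{eq:V}
\textstyle V^*\le B+\sum_iy_i\,(1-B/x_i).
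\end{equation}

\begin{lemma}\label{lem:haz}
Let $u\in[P,2P]$. A heavy buyer has $\lambda_i(u)\ge\ln(1+m_i/u)$. A light or medium buyer with $x_i\ge u$ has $\lambda_i(u)\ge y_i/u$.
\end{lemma}

\begin{proof}
A heavy buyer has $r_i>u$, and $R_i(q)\ge m_i(1-q)$ for $q\ge q_i^*$. So his value at quantile $\frac{m_i}{u+m_i}$ is at least $u$, which is the first claim.

Now let $x_i\ge u$, so that $S_i(u)\ge q_i$ and $S_i(u)>0$. Suppose $i$ is light, or medium with $r_i\le u$. Then $R_i$ is non-decreasing on $[0,S_i(u)]$. By \eqref{eq:RS},
\[
\lambda_i(u)\ge S_i(u)=R_i(S_i(u))/u\ge y_i/u .
\]
Finally, suppose $i$ is medium with $u<r_i\le2P\le2u$, and put $\theta=m_i/u<1$. By \eqref{eq:Q} at $\rho=r_i$,
\[
\lambda_i(u)\ge\ln\Big(1+\frac{\theta}{1-m_i/r_i}\Big)\ge\ln\frac{2+\theta}{2-\theta}\ge\theta\ge\frac{y_i}u .\qedhere
\]
\end{proof}

Change variables to $z=1/u\in[z_0,z_1]$, where $z_1=1-\frac1e$ and $z_0=z_1/2$. Each $m_i$ lies in $[0,1]$, and the logarithm is concave. So for $B\le2$, the heavy buyers contribute at least
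\[
h_B(z)=\begin{cases}\ln(1+Bz),&B\le1,\\ \ln(1+z)+\ln(1+(B-1)z),&1\le B\le2\end{cases}
\]
to the left side of \eqref{eq:haz}. If $B\ge\frac32$, they contribute at least $h_{3/2}(z_0)>\ln1.52$ at $z_0$, while the right side is less than $\ln 1.47$. Hence $B<\frac32$, and in particular $Bz_1<1$.

Lemma~\ref{lem:haz} and \eqref{eq:haz} now give
\begin{equation}\label{eq:alpha}
\sum_{i:\,1/x_i\le z}y_i\ \le\ \alpha_B(z):=\frac{-\ln(1-z)-h_B(z)}z\qquad\text{for }z\in[z_0,z_1].
\end{equation}
Every $\zeta\in[0,z_1]$ satisfies
\[
1-B\zeta\le(1-Bz_1)+B\int_{z_0}^{z_1}\one\{\zeta\le z\}\dd z+Bz_0\cdot\one\{\zeta\le z_0\},
\]
and all coefficients on the right are non-negative. Apply this in \eqref{eq:V} with $\zeta=1/x_i$, use \eqref{eq:alpha}, and integrate by parts. Since $\alpha_B(z_1)=P-Ph_B(z_1)$, we obtain
\begin{equation}\label{eq:fin}
V^*-P\le B-Ph_B(z_1)-B\,I(B),\qquad\text{where }I(B)=\int_{z_0}^{z_1}z\,\alpha_B'(z)\dd z .
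\end{equation}

\begin{lemma}\label{lem:num}
The right side of \eqref{eq:fin} is at most $0$ for every $B\in[0,\frac32]$.
\end{lemma}

\begin{proof}
The case $B=0$ is clear. Let $\psi(w)=\ln(1+w)-\frac w{1+w}\ge0$. For $\beta\in(0,1]$, define
\[
g(\beta)=1-\frac{\ln(1+\beta z_1)}{\beta z_1},\qquad J(\beta)=\int_{z_0}^{z_1}\frac{\psi(\beta z)}z\dd z\ge0 .
\]
Then $\beta g'(\beta)=\frac{\psi(\beta z_1)}{\beta z_1}$ and $\beta J'(\beta)=\psi(\beta z_1)-\psi(\beta z_0)$. As $\beta z_1<1$, both $g$ and $g-J$ are non-decreasing.

We have $g(1)<0.2251$. Also $\alpha_1(z)=-\ln(1-z^2)/z$, so
\[
I(1)=\sum_{k\ge1}\frac{2k-1}{2k^2}\big(z_1^{2k}-z_0^{2k}\big)>0.1498+0.0561+0.0174+0.0055>g(1).
\]

For $B\le1$ we have $I(B)=I(0)+J(B)$. The right side of \eqref{eq:fin} is then
\[
B\big(g(B)-I(B)\big)\le B\big(g(1)-I(1)\big)\le0 .
\]
For $B=1+\beta>1$ we have $I(B)=I(1)+J(\beta)$. The right side is then
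\[
g(1)+\beta g(\beta)-B\,I(B)\le B\big(g(1)-I(1)\big)\le0 .\qedhere
\]
\end{proof}

Lemmas~\ref{lem:case1} and~\ref{lem:num} prove that $\opm\le P$.

\subsection{Lower-Bound Analysis}

The lower bound is the known i.i.d.\ one, which we recall for completeness. The function $\tau\mapsto\tau/(1-e^{-\tau})$ is convex. Let $b+t\tau$ be its tangent at $\tau=1$, so that $b,t>0$ and $b+t=P$. Take $n$ buyers, each with revenue curve $\frac bn+tq$.

The anonymous price $t+b/\tau$, for $\tau\in(0,n]$, earns
\[
\Big(t+\frac b\tau\Big)\Big(1-\Big(1-\frac\tau n\Big)^n\Big)\le(1+o(1))\cdot\frac{(b+t\tau)(1-e^{-\tau})}\tau\le1+o(1),
\]
uniformly in $\tau$. In any order, the seller can offer the first $n-1$ buyers prices that tend to infinity, and offer the last buyer $t+\frac bn$. This earns $b+t=P$ in the limit. Theorem~\ref{thm:opm} follows.

\section{Myerson Auction vs.\ Anonymous Reserve}

Let $C_n$ be the supremum of $\opt/\ar$ over instances with $n$ regular buyers. Since $\opt\ge\esp$, Theorem~\ref{thm:esp} gives $\lim_nC_n\ge\CT>2.1625$.

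\begin{theorem}\label{thm:opt}
For every $n\ge1$, $C_n<C_{n+1}$. In particular, no finite instance attains the tight ratio of $\opt$ to $\ar$.
\end{theorem}

\noindent{\bf Proof Overview.}
We first show that $C_n$ is attained. We then add a buyer with a deterministic value at the bottom of a worst-case instance. The gain in $\opt$ is of higher order than the cost.

\begin{lemma}\label{lem:compact}
Some instance with $n$ regular buyers has $\ar\le1$ and $\opt=C_n$.
\end{lemma}

\begin{proof}
Take instances with $\ar=1$ and $\opt\to C_n$. Their revenue curves are concave with values in $[0,1]$. Along a subsequence they converge on $(0,1)$ to concave curves, and their derivatives converge almost everywhere. Their maxima converge too, because $R(q)/(1-q)$ is non-decreasing and $R(q)/q$ is non-increasing.

Let $K(t)$ be the number of virtual values above $t$. Then \eqref{eq:OPT} can be written as
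\[
\opt=\sum_i\max_qR_i(q)-\int_0^\infty\E\big[(K(t)-1)_+\big]\dd t .
\]
Since $\Pr[\varphi_i>t]\le1/t$, the integrand is at most $\min(n,n^2/t^2)$. By dominated convergence, the limit instance has $\opt=C_n$.

The values converge at every quantile in $(0,1)$. Apply Fatou's lemma to the reserve $(p-\eta)_+$ and let $\eta\to0$. This shows $\ar(p)\le1$ in the limit instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We have $C_1=1$, and $C_2\ge2$ by \citet{HR09}. So let $n\ge2$, and take the instance of Lemma~\ref{lem:compact}. Let $\ell=\max_iR_i(1)$ be the largest lower endpoint of a support. In each of three cases, we build an instance with $n+1$ buyers and a larger ratio.

\medskip\noindent{\bf Case 1: $\ell=0$.}
Every curve ends at $R_i(1)=0$, so with positive probability no virtual value is positive. Adding a buyer with deterministic value $\varepsilon$ therefore raises $\opt$ by $\Omega(\varepsilon)$.

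At least two buyers are not identically zero, since the ratio exceeds $1$. By \eqref{eq:Q}, each of them has $1-S_i(x)=O(x)$. Reserves above $\varepsilon$ earn what they did before. Any other reserve earns at most
\[
\E[\max(\varepsilon,b_{(2)})]=\ar(0)+\int_0^\varepsilon\Pr[N(x)\le1]\dd x\le1+O(\varepsilon^2),
\]
where all quantities refer to the old instance. So the ratio increases for small $\varepsilon$.

\medskip\noindent{\bf Case 2: $\ell>0$, and no buyer has the deterministic value $\ell$.}
Add such a buyer. Reserves above $\ell$ are unaffected. Any other reserve earns at most $\E[\max(\ell,b_{(2)})]$, which is the old $\ar(\ell)\le1$.

Each old buyer has $\varphi_i<\ell$ with positive probability. Otherwise $R_i(1)\le\ell$ would force $R_i(q)=\ell q$. By \eqref{eq:OPT}, $\opt$ strictly increases.

\medskip\noindent{\bf Case 3: $\ell>0$, and buyer $n$ has the deterministic value $\ell$.}
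For $i<n$, let $\bar q_i=\Pr[\varphi_i>\ell]$, which is less than $1$. Replace $R_i$ on $[\bar q_i,1]$ by the segment from $(\bar q_i,R_i(\bar q_i))$ to $(1,0)$. This keeps the curve concave and lowers values. It changes neither $R_i(0)$ nor $\max(\varphi_i,\ell)$, so it preserves $\opt$.

Let $U=\{1,\dots,n-1\}$. The event $\mathcal E$ that all values in $U$ are below $\ell/2$ now has some probability $d>0$. For small $\varepsilon$, put
\[
\eta=d\varepsilon\ell/2,\qquad v=\ell+\eta,\qquad\ell'=(1-\varepsilon/2)\,\ell .
\]
Replace buyer $n$ by the two buyers $\tri(v,1-\varepsilon)$ and $\tri(\ell',1)$.

Reserves above $v$ involve only $U$, so they earn at most $1$. For a reserve $p\le v$, the payment is at most $Z=\max(v,b^U_{(2)})$. Comparing with the old reserve $\ell$ gives $\E[Z]\le1+\eta$. On $\mathcal E$ we have $Z=v$, and the payment falls short of $Z$ as follows.
\begin{itemize}
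\item Let $p>\ell'$. There is no sale if $\mathcal E$ occurs and the first new buyer is below $\ell/2$. This has probability at least $d\cdot\frac{\varepsilon\ell}{2v}$, so the expected shortfall is at least $\eta$.
\item Let $p\le\ell'$. On $\mathcal E$ the payment is at most $\ell'$, so the expected shortfall is at least $d(v-\ell')\ge\eta$.
\end{itemize}
Hence $\ar\le1$.

On $\mathcal E$, all virtual values in $U$ are below $\ell$. By \eqref{eq:OPT}, $\opt$ therefore increases by at least
\[
(1-\varepsilon)\,d\,\eta-\varepsilon(\ell-\ell')=\frac{\varepsilon\ell}2\big((1-\varepsilon)d^2-\varepsilon\big),
\]
which is positive for small $\varepsilon$.
\end{proof}

\section{Conclusions}

The table collects the gaps considered here, for asymmetric regular buyers.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Comparison & Earlier bounds & This paper & Reference\\\hline\hline
$\opm$ vs.\ $\ap$ & $[\frac e{e-1},\,2.62]$ & $\frac e{e-1}$ & Theorem~\ref{thm:opm}\\\hline
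$\esp$ vs.\ $\ar$ & $[2.1596,\,2.62]$ & $\CT=\lim_nc_n$ & Theorem~\ref{thm:esp}\\\hline
$\spm$ vs.\ $\ar$ & $[2.1596,\,2.62]$ & $\CT=\lim_nc_n$ & Theorem~\ref{thm:esp}\\\hline
$\opt$ vs.\ $\ar$ & $[2.1596,\,2.62]$ & $\ge\CT$; no finite worst case & Theorems~\ref{thm:esp} and~\ref{thm:opt}\\\hline
\end{tabular}
\end{center}

The main question left open is whether the last ratio also equals $\CT$. The proof of Lemma~\ref{lem:sweep} breaks at one point. Myerson Auction can charge a buyer more than his reserve even when every other value is low, so truncation can cost it more than $\delta$. Inequality \eqref{eq:save} has unused slack, from the event that exactly one buyer in $U$ and exactly one in $L$ are high. A proof of the full triangular conjecture might use this slack to pay for the extra loss.

\end{document}
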